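\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kg}{\mathfrak k}
\newcommand{\pg}{\mathfrak p}
\newcommand{\eg}{\mathfrak e}
\newcommand{\dg}{\mathfrak d}
\newcommand{\sg}{\mathfrak s}
\newcommand{\bg}{\mathfrak b}
\newcommand{\cg}{\mathfrak c}
\newcommand{\mg}{\mathfrak m}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\zg}{\mathfrak z}
\newcommand{\fg}{\mathfrak f}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
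\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Invariant ideals of complex product structures]{Invariant ideals of complex product structures on nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex product structure on a nilpotent Lie algebra of step at most 5, or of dimension at most 12, preserves an ideal of codimension 2. The bound on the step is optimal. Andrada showed that in dimension 6 there is always an invariant central ideal. We find all the exceptions to this in dimension 8: they live on exactly eight Lie algebras, and they are precisely the structures whose complex structure is not nilpotent. As an application, hypercomplex nilpotent Lie algebras of step at most 5 are $\HH$-solvable.
\end{abstract}

\maketitle

\section{Introduction}

A complex product structure on a real Lie algebra $\g$ is a pair $\{J,E\}$ of anticommuting integrable endomorphisms with $J^2=-1$ and $E^2=1$ \cite{AS}. We call a subspace \emph{invariant} if $J$ and $E$ preserve it. An invariant ideal exhibits the structure as an extension of two smaller ones, so the existence of such ideals is the starting point of any inductive description.

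Andrada \cite[Theorem 4.1]{A} proved that a 6-dimensional nilpotent Lie algebra with a complex product structure has a 2-dimensional invariant central ideal. From this he derived the classification of these algebras, and the nilpotency of $J$ in the sense of \cite{CFGU}. Using a left-symmetric algebra of Fried \cite{F}, he also gave one 8-dimensional example without invariant central ideals.

Two questions arise: how far the existence of invariant ideals extends once centrality is given up, and what the exceptions to Andrada's theorem are in dimension 8. Our main result, Theorem \ref{main}, concerns the first one.
\begin{quote}
\emph{A non zero nilpotent Lie algebra of step at most $5$, and of any dimension, has an invariant ideal of codimension $2$ for each of its complex product structures. The same holds, for any step, in dimension at most $12$.}
\end{quote}
The number 5 is best possible, since there is a 6-step example with no non trivial invariant ideal (Theorem \ref{six}). We do not determine the least dimension of an example with no invariant ideal of codimension 2; it lies between 14 and 116.

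The second question is settled in Theorem \ref{eight}. The 8-dimensional structures without invariant central ideals form three explicit families, carried by exactly eight Lie algebras. It follows that, for $n\geq 1$, invariant central ideals exist for all structures of dimension $2n$ and step at most $k$ if and only if $n\le3$ or $k\le2$ (Corollary \ref{range}).

For a single complex structure on a nilpotent Lie algebra, Salamon \cite{S} showed that the ideal $[\g,\g]+J[\g,\g]$ is proper. Gorginyan \cite{G1} conjectured the hypercomplex analogue, under the name of $\HH$-solvability. It is known for abelian structures \cite{AV}, for Obata-flat nilmanifolds \cite{G2}, and for 2-step algebras, by Andrada, Barberis and Brienza \cite{ABB} (see also \cite[\S3]{DF}). Our proof works over $\CC$, and therefore raises the last result from step 2 to the optimal step 5. The 8-dimensional nilpotent Lie algebras with a non nilpotent complex structure were classified by Latorre, Ugarte and Villacampa \cite{LUV,LU}. Our eight algebras necessarily occur in their lists, which we do not use.

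In \S2 we fix a tensor notation. In \S3 we treat the 2-step case and study the structures with no invariant ideal of codimension 2. The main theorem and its hypercomplex version are proved in \S4, the classification in dimension 8 is carried out in \S5, and \S6 contains the 6-step example. All vector spaces are finite dimensional. The ground field $\FF$ is $\RR$ or $\CC$ in \S\S2--4, and $\RR$ afterwards.

\section{Preliminaries}

Let $W=\FF^2$ and $\BB=\End(W)$, and let $\omega$ be a non zero skew form on $W$. Thus
\begin{equation}\label{pl}
\omega(s,t)r=\omega(r,t)s-\omega(r,s)t,\qquad r,s,t\in W.
\end{equation}
Over $\RR$ we fix anticommuting $J,E\in\BB$ with $J^2=-1$, $E^2=1$. Giving such a pair of endomorphisms on a vector space then amounts to making it a $\BB$-module.

Every $\BB$-module has the form $M=U\ot W$. Its invariant subspaces are the $U'\ot W$, and its \emph{invariant planes} are the $u\ot W$ with $u\neq0$. For $0\ne s\in W$ we put $M_s=U\ot s$, and we call the elements of these subspaces \emph{pure}. We identify $M^*$ with $U^*\ot W$ by $(\eta\ot s)(u\ot t)=\eta(u)\omega(s,t)$, so that $(M^*)_s$ is the annihilator of $M_s$. ``Almost all $s$'' means all $s$ outside finitely many lines.

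\begin{lem}\label{lin}
Let $M=U\ot W$.

{\rm(i)} If $s\mapsto m_s$ is linear and $m_s\in M_s$ for almost all $s$, then $m_s=u\ot s$ for some $u\in U$.

{\rm(ii)} A bilinear map on $M\times M$ which vanishes on every $M_s\times M_s$ has invariant left and right kernels.

{\rm(iii)} A subspace of dimension at most $2$ which meets $M_s$ non trivially for three pairwise independent vectors $s$ is an invariant plane.
\end{lem}

\begin{proof}
An endomorphism of $W$ with three eigenlines is scalar, which gives (i). The map in (ii) is of the form $(u\ot s,v\ot t)\mapsto\omega(s,t)\beta(u,v)$. In (iii), a linear relation between $u_1\ot s_1$, $u_2\ot s_2$, $u_3\ot s_3$ forces the $u_i$ to be proportional.
\end{proof}

Let $\g=V\ot W$ be a Lie algebra in which every $\g_s$ is a subalgebra. Then $[x\ot s,y\ot s]=[x,y]_s\ot s$, where $[x,y]_s\in V$ is linear in $s$. Polarizing this, and applying \eqref{pl} to the part of the bracket which is skew in $s,t$, we find unique products $*_s$ on $V$, linear in $s$, such that
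\begin{equation}\label{star}
[x\ot s,y\ot t]=(x*_sy)\ot t-(y*_tx)\ot s.
\end{equation}
Hence $\nabla_{x\ot s}(y\ot t)=(x*_sy)\ot t$ is a torsion-free connection which commutes with $\BB$, and $\nabla_\kg\kg\subset\kg$ for every invariant subalgebra $\kg$.

Over $\RR$, formula \eqref{star} shows that the eigenspaces of $E$, and those of $J$ in $\g\ot\CC$, are subalgebras, so $\{J,E\}$ is a complex product structure. Conversely, a complex product structure has a torsion-free connection commuting with $J$ and $E$ \cite{AS}, and so all the $\g_s$ are subalgebras. Over either field, then, a \emph{complex product structure} will mean a $\BB$-module structure for which all the $\g_s$ are subalgebras.

We index the lower central series by $\g^1=\g$, $\g^{i+1}=[\g,\g^i]$, so that step at most $k$ means $\g^{k+1}=0$. A 1-form is \emph{closed} if it vanishes on $\g^2$. We use two standard facts. Every proper subalgebra of a nilpotent Lie algebra is annihilated by a non zero closed form. Every Lie monomial is a linear combination of monomials $\ad X_{i-1}\cdots\ad X_1(X_0)$ with the same entries, where $X_0$ is any prescribed entry.

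\section{Complex product structures on nilpotent Lie algebras}

In this section and the next, $\g=V\ot W$ is a non zero nilpotent Lie algebra with a complex product structure. We begin with the 2-step case; compare \cite{ABB,DF} for hypercomplex structures.

\begin{prop}\label{two}
If $\g^3=0$, then the centre of $\g$ contains an invariant plane.
\end{prop}

\begin{proof}
If all the $\g_s$ are abelian, the centre is invariant by Lemma \ref{lin}(ii). Otherwise there is a central vector $u\ot s\neq0$. By \eqref{star}, $y*_tu=0$ for all $y,t$, so that $[u\ot r,y\ot t]=(u*_ry)\ot t$. Thus the central subspace $[u\ot W,\g]$ is invariant. If it is zero, then $u\ot W$ is central.
\end{proof}

We call the structure \emph{perfect} if $\BB\g^2=\g$. Equivalently, there is no invariant plane of closed forms or, again, no invariant ideal of codimension 2. For the rest of this section we assume that the structure is perfect, and we put
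\[ \dg=\sum_s[\g_s,\g_s],\qquad \eg=\BB\dg. \]

\begin{lem}\label{e}
Every closed pure form vanishes on $\eg$. Equivalently, $\eg\subset\g_s+\g^2$ for all $s\neq0$.
\end{lem}

\begin{proof}
If $\eta\ot s$ is closed, then $\eta([x,y]_t)\,\omega(s,t)=0$ for all $x,y,t$. Both factors are linear in $t$, so the first one vanishes identically.
\end{proof}

In particular $\eg\neq\g$, and hence $\dg\neq\g^2$. Let $j\geq2$ be the largest integer such that $\g^2=\dg+\g^j$. Choose $\gamma\in\g^*$ which vanishes on $\dg+\g^{j+1}$ but not on $\g^j$, and define
\[ \Omega(X,Y)=\gamma([X,Y]),\qquad \kg=\ker\Omega,\qquad \pg=\BB\g^j. \]
Then $\kg$ is a proper subalgebra containing $\g^j$, and it is invariant by Lemma \ref{lin}(ii). Therefore
\begin{equation}\label{ep}
\pg\subset\kg,\qquad \g=\BB\g^2=\eg+\pg.
\end{equation}

\begin{lem}\label{span}
For $i=2,3,4$ we have $\g^i\subset\sum_s(\g_s)^i+[\pg,\g]+\g^{i+1}$. Consequently, $j\geq5$.
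\end{lem}

\begin{proof}
Let $\psi\in\g^*$ vanish on the right hand side. By \eqref{ep} it suffices to show that $\psi$ kills every monomial of degree $i$ whose entries are each taken from $\eg$ or from $\pg$. If at most one entry is taken from $\eg$, we move it to the innermost position and see that the monomial lies in $[\pg,\g]$.

Otherwise we can fix $i-2$ entries from $\eg$, and regard the value of $\psi$ as a bilinear form on $\g$ in the other two. Its kernels contain $\g^2$. It vanishes on $\g_s\times\g_s$, since by Lemma \ref{e} the fixed entries may be replaced by elements of $\g_s$. By Lemma \ref{lin}(ii) its kernels contain $\BB\g^2=\g$.

If $j\le4$, the case $i=j$ gives $\gamma(\g^j)=0$, a contradiction.
\end{proof}

\begin{prop}\label{dim}
A $k$-step nilpotent Lie algebra with a perfect complex product structure has dimension at least $k+7$.
\end{prop}

\begin{proof}
We show that $\dim\g/\g^2\geq4$ and that two further quotients $\g^i/\g^{i+1}$ have dimension at least 3. By Lemma \ref{lin}(iii) and perfectness,
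\begin{itemize}
\item[$(*)$] a space of closed forms which meets $(\g^*)_s$ non trivially for almost all $s$ has dimension at least 3.
\end{itemize}
This applies to the span of the closed pure forms, which vanishes on $\eg$. A non zero closed form vanishing on $\kg$ is outside this span, by \eqref{ep}. Hence $\dim\g/\g^2\geq4$.

Since $\gamma([\pg,\g])=0$, there is $A\in\eg$ such that the multilinear form
\[ \chi(X_1,\dots,X_{j-1})=\gamma(\ad X_{j-1}\cdots\ad X_1(A)) \]
is non zero. It is closed in each argument, and by Lemma \ref{e} it vanishes when all the arguments lie in the same $\g_s$. Choose a minimal interval $[a,b]$ such that $\chi$ vanishes whenever $X_a,\dots,X_b$ lie in the same $\g_s$. Lemma \ref{lin}(ii) gives $b\geq a+2$.

Put $X_i=x_i\ot s$ for $a\le i<b$, and fix the arguments outside $[a,b]$. By minimality these data can be chosen so that the resulting form in $X_b$ is non zero for some $s$, and hence for almost all $s$. It lies in $(\g^*)_s$. It is also the image of the class of $\ad X_{b-1}\cdots\ad X_1(A)$ under a linear map from $\g^b/\g^{b+1}$ to the closed forms which does not depend on $s$. By $(*)$, $\dim\g^b/\g^{b+1}\geq3$.

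In the same way, putting $X_i=x_i\ot s$ for $a<i\le b$ gives closed forms $X_a\mapsto\phi_s([X_a,B])$ in $(\g^*)_s$, non zero for almost all $s$. Here $B\in\g^a$ is fixed and $\phi_s\in(\g^{a+1}/\g^{a+2})^*$. By $(*)$, $\dim\g^{a+1}/\g^{a+2}\geq3$. As $1<a+1<b$, the proof is complete.
\end{proof}

\section{The 5-step case}

\begin{thm}\label{main}
Let $\g$ be a $2n$-dimensional nilpotent Lie algebra with a complex product structure. If $\g$ has step at most $5$, or if $2n\leq12$, then there are invariant subalgebras
\[ \g=\h_0\supset\h_1\supset\dots\supset\h_n=0 \]
such that each $\h_{i+1}$ is an ideal of codimension $2$ in $\h_i$.
\end{thm}

The essential point is to exclude perfect structures with $\g^6=0$. We assume that such a structure is given, and keep the notation of \S3. By Lemma \ref{span}, $j=5$. Hence $\cg=\g^5$ is central, and $\pg=\BB\cg$. We will see that the operators $\nabla_z$, $z\in\cg$, have non zero products of every length on a certain subspace of $\g/\kg$, although they anticommute there.

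Let $M=\g/\kg$. It is a non zero $\BB$-module on which $\Omega$ is symplectic, with the $M_s$ isotropic. The subalgebra $\kg$ acts on $M$ preserving $\Omega$. Let $M^i$ be the image of $\g^i$, so that $[\kg,M^i]\subset M^{i+1}$. For all $s\neq0$,
\begin{equation}\label{M}
M^5=0,\qquad M=M_s+M^2,\qquad M^4\cap M_s=0.
\end{equation}
The second equality follows from \eqref{ep} and Lemma \ref{e}. The third holds because $M^4\cap M_s$ is $\Omega$-orthogonal to $M^2+M_s$. It follows from \eqref{M} that
\begin{equation}\label{triple}
[\kg_s,[\kg_s,[\kg_s,M]]]=0.
\end{equation}
Let $S=\{m\in M:[\pg,m]=0\}$. It is non zero, as it contains the last non zero $M^i$.

\begin{lem}\label{noplane}
The subspace $S$ contains no invariant plane.
\end{lem}

\begin{proof}
Suppose that $0\neq u\ot W\subset S$, and regard $\psi_s=\Omega(u\ot s,\cdot)$ as a form on $\g$. It is linear in $s$, non zero for $s\ne0$, and it vanishes on $\g_s$, on $\kg$ and on $[\pg,\g]$. By \eqref{M}, $\kg$ contains $\g^5$ and every $(\g_t)^4$. Lemma \ref{span} then gives $\psi_s(\g^4)=0$.

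Let $i$ be 3 or 2, and assume that all the $\psi_s$ vanish on $\g^{i+1}$. For $A_1,\dots,A_{i-1}\in\eg$, the form $\psi_s\circ\ad A_1\circ\dots\circ\ad A_{i-1}$ is closed and linear in $s$, and it vanishes on $\g_s$ by Lemma \ref{e}. By Lemma \ref{lin}(i) and perfectness, it is zero. So $\psi_s$ kills the monomials of degree $i$ with at least $i-1$ entries from $\eg$. The other monomials with entries from $\eg$ and $\pg$ have at most one entry from $\eg$, and lie in $[\pg,\g]$. Thus $\psi_s(\g^i)=0$.

We conclude that the $\psi_s$ form an invariant plane of closed forms, which is impossible.
\end{proof}

Let $\sg=\mathfrak{sl}(W)\subset\BB$, with the invariant form given by $pq+qp=2\langle p,q\rangle$. Let $\bg_s\subset\sg$ be the stabilizer of the line $\FF s$. It has a basis $n_s,h_s$ with $n_s^2=0$ and $h_s^2=1$. The kernel and the image of $n_s$ on $M$ both equal $M_s$. We have
\begin{equation}\label{sl}
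[\sg,\bg_s]=\sg,\qquad \sum_s\bg_s\ot\bg_s=\sg\ot\sg,\qquad \sum_s\bg_s\ot n_s=\ker\langle\,,\rangle .
\end{equation}
Indeed, both sums are $SL(W)$-submodules of $\sg\ot\sg$, which is a sum of irreducible modules of dimensions 5, 3 and 1. The tensor $n_s\ot n_s$ generates the first of these, $h_s\ot n_s$ is not symmetric, $\langle h_s,h_s\rangle\ne0$ and $\langle\bg_s,n_s\rangle=0$.

For $z\in\cg$ and $p\in\sg$ put $T_z=\nabla_z$ and $a^z_p=\ad(pz)$. These operators preserve $\kg$, so they act on $M$, and $T_z$ commutes with $\BB$. As $z$ is central, $\nabla_Xz=T_zX$, and so $a_p^z=\nabla_{pz}-pT_z$. Therefore, on $\g$ and on $M$,
\begin{equation}\label{key}
a_p^z(qm)=q\,a^z_pm+[q,p]\,T_zm,\qquad p,q\in\sg.
\end{equation}
If $p\in\bg_s$ and $ps=\lambda s$, then $p+\lambda$ maps $W$ into $\FF s$. Hence
\begin{equation}\label{bs}
a^z_p=\ad((p+\lambda)z)\in\ad\kg_s\qquad\text{for }p\in\bg_s.
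\end{equation}
Define $R=\{w\in M:[\pg,\sg w]\subset S\}$.

\begin{lem}\label{RS}
For $z\in\cg$ we have $T_zS\subset R$ and $T_zR\subset S$. No non zero element of $S$ or of $R$ is killed by all the $T_z$. For $m\in S$, $w\in R$ and $p,q\in\sg$,
\begin{equation}\label{three}
a^z_pw=-2pT_zw,\qquad a^z_p(qm)=[q,p]T_zm,\qquad a^z_p(qw)=-2\langle p,q\rangle T_zw.
\end{equation}
\end{lem}

\begin{proof}
The middle formula is a case of \eqref{key}. If $m\in S$ is killed by all the $T_z$, it gives $\BB m\subset S$, and $m=0$ by Lemma \ref{noplane}. If $m\in S\cap M_s$, it gives $[n_s,p]T_zm=0$ for all $p$ and $z$. Since $[n_s,\sg]$ contains the invertible element $h_s$, we obtain
\[ S\cap M_s=0. \]

Let $m\in S$ and $z,z',z''\in\cg$. For $p,p',p''\in\bg_s$ and $q\in\sg$, \eqref{triple} and \eqref{bs} give
\[ 0=a^{z''}_{p''}a^{z'}_{p'}a^z_p(qm)=a^{z''}_{p''}a^{z'}_{p'}([q,p]T_zm). \]
By the first two equalities in \eqref{sl}, $[\pg,[\pg,\sg T_zm]]=0$. That is, $T_zm\in R$.

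Let $w\in R$ and $z\in\cg$. For $p\in\bg_s$ we have $a^z_p(n_sw)\in S\cap M_s=0$. By the last equality in \eqref{sl}, there is $m'\in S$ with $a^z_p(qw)=\langle p,q\rangle m'$ for all $p,q$. Taking $q=p$ in \eqref{key} we get $p^2m'=p\,a_p^zw$. So $a^z_pw=pm'$ for invertible $p$, and then for all $p\in\sg$. Since $qp=\langle p,q\rangle+\frac12[q,p]$, equation \eqref{key} now reads $[q,p](\frac12m'+T_zw)=0$. Thus $m'=-2T_zw$. This proves $T_zw\in S$ and the two remaining formulas.

Finally, if $w\in R$ is killed by all the $T_z$, then $w\in S$ by the first formula, and so $w=0$.
\end{proof}

Put $R_0=R$ and $R_{i+1}=\sum_{z\in\cg}T_zR_i$. By Lemma \ref{RS}, all these spaces are non zero. They lie in $R$ for even $i$ and in $S$ for odd $i$, and $R_{i+2}\subset R_i$.

\begin{lem}\label{square}
For every $z\in\cg$, the operator $T_z^2$ vanishes on $R_2+R_3$.
\end{lem}

\begin{proof}
For $w\in R$, $m\in S$ and any $z\in\cg$, the formulas \eqref{three} give
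\begin{gather*}
w\in M^i\ \Rightarrow\ \sg T_zw\subset M^{i+1},\qquad
\sg m\subset M^i\ \Rightarrow\ \sg T_zm\subset M^{i+1},\\
\sg w\subset M^i\ \Rightarrow\ T_zw\in M^{i+1}.
\end{gather*}
Hence $\sg R_1\subset M^2$, $\sg R_2\subset M^3$ and $R_3\subset M^4$. Also, as $M^5=0$, an element of $R\cap M^2$ is killed by all products of three $T_z$, and an element $m\in S$ with $\sg m\subset M^3$ by all products of two. By Lemma \ref{RS},
\begin{equation}\label{zero}
R\cap M^2=0,\qquad \{m\in S:\sg m\subset M^3\}=0.
\end{equation}

Fix $z$, drop it from the notation, and let $y=\nabla_zz\in\kg$. By \eqref{key}, $[pz,qz]=[q,p]y$, so that $\ad([q,p]y)=[a_p,a_q]$. For $e\in\sg$, $w\in R$ and $m\in S$, we get from \eqref{three}
\begin{align*}
a_pa_qw&=-2[q,p]T^2w,& a_pa_q(ew)&=0,\\
a_pa_qm&=0,& a_pa_q(em)&=-2\langle e,[q,p]\rangle T^2m.
\end{align*}
Suppose that $e^2=1$. Writing $e$ as a commutator, we find
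\[ [ey,w]=-4eT^2w,\qquad [ey,ew]=[ey,m]=0,\qquad [ey,em]=-4T^2m. \]
The eigenspaces of $e$ on $\g$ are subalgebras, so $e$ satisfies the integrability condition $[y,eX]=e[y,X]-[ey,X]+e[ey,eX]$. It follows that
\begin{equation}\label{y}
[y,ew]=e\big([y,w]+4T^2w\big),\qquad [y,em]=e\big([y,m]-4T^2m\big).
\end{equation}
By linearity this holds for all $e\in\sg$.

Let $w\in R_2$ and $v=[y,w]+4T^2w$. Then $\sg v=[y,\sg w]\subset M^4$. So $n_sv\in M^4\cap M_s=0$ for all $s$, and $v=0$. Thus $4T^2w=-[y,w]\in R\cap M^2=0$.

Let $m\in R_3$. Then $[y,m]\in M^5=0$, and $\sg m\subset M^2$ because $R_3\subset R_1$. By \eqref{y}, $\sg T^2m\subset M^3$, and $T^2m=0$ by \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the situation above, the $T_z$ preserve $R_2+R_3$, and by Lemma \ref{square} they define on it a representation of the exterior algebra of $\cg$. Hence $R_i=0$ for $i>2+\dim\cg$, a contradiction. So a perfect structure requires step at least 6 and, by Proposition \ref{dim}, dimension greater than 12.

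Under either hypothesis of the theorem, therefore, a non zero $\g$ has an invariant ideal $\h_1$ of codimension 2. The hypothesis is inherited by $\h_1$, and we conclude by induction.
\end{proof}

\subsection{Application: hypercomplex nilpotent Lie algebras}

A hypercomplex Lie algebra $\g$ is called \emph{$\HH$-solvable} \cite{G1} if the series $\g^\HH_0=\g$, $\g^\HH_{i+1}=\HH[\g_i^\HH,\g_i^\HH]$ reaches zero.

\begin{cor}\label{hyper}
Every hypercomplex nilpotent Lie algebra of step at most $5$, or of real dimension at most $12$, is $\HH$-solvable.
\end{cor}

\begin{proof}
The complexification $\g\ot\CC$ is a module over $\HH\ot\CC\cong\End(\CC^2)$. The Obata connection is torsion-free and commutes with this algebra, so we have a complex product structure over $\CC$. By Theorem \ref{main}, $\HH[\g,\g]\neq\g$ unless $\g=0$. The same argument applies to each $\g_i^\HH$.
\end{proof}

\section{Classification in dimension 8}

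A complex product structure on a real nilpotent Lie algebra will be called \emph{exceptional} if the centre contains no invariant plane. Two structures are \emph{equivalent} if they correspond under a $\BB$-linear isomorphism of Lie algebras. We first describe the models.

A \emph{pencil} is a $\BB$-module $M$ with commuting nilpotent endomorphisms $A_s$, linear in $s\in W$, such that $A_sM_s\subset M_s$. The transposed maps make $M^*$ a pencil. Given $m\in M$, let $\g(M,m)$ be the sum of $M$ and a copy $\{X_s:s\in W\}$ of $W$, with
\[ [X_s,X_t]=\omega(s,t)m,\qquad [X_s,f]=A_sf\quad(f\in M),\qquad [M,M]=0. \]
This is a nilpotent Lie algebra with a complex product structure.

Let $\PP=\RR\oplus W\oplus S^2W$ be the symmetric algebra of $W$ modulo the terms of degree at least 3, and let $A_s$ be multiplication by $s$. We make $\PP$ a $\BB$-module by requiring the maps $s\mapsto s$ and $s\mapsto ts+\omega(t,s)$, for $t\in W$, to be $\BB$-linear. Then $\PP$ is a 6-dimensional pencil.

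For $b\in W$, let $\fg_b$ be spanned by vectors $D,c$ and three copies $\{X_s\}$, $\{Y_s\}$, $\{Z_s\}$ of $W$, the non zero brackets being
\begin{gather*}
[D,X_s]=Y_s,\qquad [D,Y_s]=Z_s,\qquad [X_s,X_t]=\omega(s,t)Z_b,\\
[X_s,Z_t]=-[Y_s,Y_t]=\omega(s,t)c.
\end{gather*}
Choose $a\in W$ and a linear isomorphism $\phi:W\to\spn\{D,c\}$. Requiring the four maps
\begin{equation}\label{III}
s\mapsto X_s-\omega(a,s)D,\qquad s\mapsto Y_s,\qquad s\mapsto Z_s,\qquad s\mapsto\phi(s)
\end{equation}
to be $\BB$-linear defines a complex product structure on $\fg_b$, since their values at any $s$ span a subalgebra. Andrada's example \cite[Example 4.8]{A} is of this type, with $b=0$.

\begin{thm}\label{eight}
A complex product structure on an $8$-dimensional nilpotent Lie algebra is exceptional if and only if, for some choice of $\omega$, it is equivalent to one of the following:

{\rm(I)} $\g(\PP,m)$, with $m\in\PP$;

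{\rm(II)} $\g(\PP^*,m)$, with $m\in\PP^*$;

{\rm(III)} $\fg_b$, with a structure \eqref{III}.

\noindent Exactly eight Lie algebras occur, up to isomorphism. They are listed in \S\ref{conc}.
\end{thm}

The models are exceptional: the centre is 1-dimensional in (II) and (III), and in (I) it is $S^2W$, which contains no invariant plane.

Conversely, let $\g$ be exceptional of dimension 8. By Theorem \ref{main} we can write $\g=(x\ot W)\oplus\mg$, where $\mg$ is a 6-dimensional invariant ideal containing $\g^2$. Let $X_s=x\ot s$, and let $\zg$ be the centre of $\mg$. Then $\zg$ is an ideal of $\g$, on which the operators $A_s=\ad X_s$ commute. We distinguish two cases.

\subsection{First case: $\zg$ is invariant}

Here $\zg$ is a pencil. Choose a minimal non zero invariant subspace of $\zg$ stable under the $A_s$. It is an irreducible pencil, and it is not central in $\g$. By the next lemma it is all of $\mg$, and $\g$ is of type (I) or (II).

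\begin{lem}
Let $M=U\ot W$ be an irreducible pencil of dimension at most $6$, with the $A_s$ not all zero. Then $M$ is isomorphic to $\PP$ or to $\PP^*$, for some choice of $\omega$.
\end{lem}

\begin{proof}
Let $K=\bigcap_s\ker A_s$ and $I=\sum_sA_sM$. Suppose that $K\cap M_s=0$ for some $s$, and that $I+M_s=M$ for some $s$. Then both hold for almost all $s$. Let $l$ be the greatest length of a non zero product of the $A_s$. For almost all $s$ we get $A_s^lM=A_s^lM_s\subset K\cap M_s=0$. As the $A_s$ commute, all products of length $l$ vanish, which is absurd. Replacing $M$ by $M^*$ if necessary, we may thus assume that $K\cap M_s\neq0$ for all $s\neq0$.

By \eqref{star}, $A_t(u\ot s)=L_tu\ot s+B_su\ot t$, with $L_t,B_s\in\End(U)$ linear in $t$ and $s$. Let $N=\bigcap_t\ker L_t$. Then $u\ot s\in K$ if and only if $u\in N$ and $B_su=0$. So every $B_s|_N$ has a non zero kernel. These maps have no common kernel, because $K$ contains no invariant plane. In particular $\dim N\geq2$.

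If $N=U$, then $A_rA_t(u\ot s)=B_tB_su\ot r$ is symmetric in $r,t$. Hence $B_tB_s=0$ and the $B_s$ have a common kernel. Therefore $\dim N=2$ and $\dim U=3$.

A linear space of maps of rank at most one on a plane, without a common kernel, has a common image $\RR y$. So we can identify $N$ with $W$ in such a way that
\[ A_t(p\ot s)=\omega(p,s)\,y\ot t,\qquad p\in N. \]
The nilpotency of $A_s$ on $M_s$ shows that $y\notin N$. On the plane $M_s/\RR(s\ot s)$, the nilpotent map $A_s$ kills its image, which is spanned by $y\ot s$. So $A_s(y\ot s)=\lambda\,s\ot s$, where $\lambda$ is constant because $L_sy+B_sy$ is linear in $s$. If $\omega(p,r)=1$, then $A_t(y\ot s)=A_tA_s(p\ot r)$ is symmetric in $s,t$. Hence
\[ A_t(y\ot s)=\tfrac\lambda2(s\ot t+t\ot s), \]
and $\lambda\neq0$ since $y\ot W\not\subset K$. The map $y\ot s\mapsto s$, $p\ot s\mapsto\omega(p,s)+\lambda^{-1}ps$ is an isomorphism onto the pencil $\PP$ defined by the form $\lambda\omega$.
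\end{proof}

\subsection{Second case: $\zg$ is not invariant}

Now $\mg$ is not abelian, so $\dim\zg\le4$. By Andrada's theorem \cite[Theorem 4.1]{A}, $\zg$ contains an invariant plane $Q=u\ot W$. Put $Z_s=u\ot s$. Lemma \ref{lin}(iii), applied to $\zg/Q$, gives $\zg\cap\g_s=\RR Z_s$ for almost all $s$. This line is stable under the nilpotent map $A_s$, so $A_sZ_s=0$. Thus
\[ [X_s,Z_t]=\omega(s,t)c \]
for some $c\in\zg$, and $c\neq0$ since $\g$ is exceptional. From $\omega(t,s)A_sc=A_sA_tZ_s=A_tA_sZ_s=0$ we see that $c$ is central in $\g$. As $Q$ contains no non zero central element, $c\notin Q$, and $Q$ contains no non zero ideal of $\g$.

In particular $[\mg,\mg]\not\subset Q$, so $\mg/Q$ is not abelian. Its subalgebras $(\mg/Q)_s$ are nilpotent of dimension 2, hence abelian. By Lemma \ref{lin}(ii) its centre is an invariant plane. Let $\ngo=Q\oplus(p\ot W)$ be the preimage of that plane in $\mg$. Then $[\ngo,\mg]\subset Q$ and $\zg\subsetneq\ngo$.

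Write $c=p\ot e+Z_w$, with $e\neq0$. The vector $[X_e,p\ot e]=-\omega(e,w)c$ lies in $\g_e$, which forces $w\in\RR e$. Adding a multiple of $u$ to $p$, we may assume that $c=p\ot e$. Complete $e$ to a basis $e,f$ of $W$, and let $D=p\ot f$.

For $s\notin\RR e$, the map $\ad D$ is a multiple of $\ad(p\ot s)$, so it preserves $\g_s$. By Lemma \ref{lin}(i), $\ad D=T\ot1$ for some $T\in\End(V)$. Clearly $Tp=Tu=0$. As $D\notin\zg$, we have $[D,\mg]=Q$. Let $Y_s=[D,X_s]=Tx\ot s$. If the $Y_s$ belonged to $\ngo$, the Jacobi identity would give $[X_s,Q]=[X_s,[D,\mg]]\subset[\ngo,\mg]\subset Q$, which is false. So $\mg=(Tx\ot W)\oplus\ngo$. After rescaling $u$, and with it $c$ and $e$, we have $[D,Y_s]=Z_s$.

For $s\notin\RR e$, the vector $Y_s$ is a multiple of $[X_s,p\ot s]$. Since $\ad X_s$ is nilpotent on the plane $\mg_s/\RR Z_s$, we get $[X_s,Y_s]\in\RR Z_s$, first for these $s$ and then for all $s$. Write
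\[ [X_s,X_t]=\omega(s,t)(Y_a+\nu D+Z_b+\kappa c). \]
Replacing $x$ by $x-\frac\kappa2u$, we may assume that $\kappa=0$. Let $X'_s=X_s+\omega(a,s)D$. By \eqref{pl},
\[ [X'_s,X'_t]=\omega(s,t)(\nu D+Z_b). \]
Applying $\ad D$, we see that $[X'_s,Y_t]$ is symmetric in $s,t$. As $[X'_s,Y_s]\in\RR Z_s$, there is $\lambda\in W^*$ such that
\[ [X'_s,Y_t]=\lambda(s)Z_t+\lambda(t)Z_s. \]
Applying $\ad D$ again gives $[Y_s,Y_t]=-\omega(s,t)c$. Finally, the Jacobi identity for $X'_t,X'_s,Y_s$ reads $\omega(t,s)\nu Z_s=3\omega(t,s)\lambda(s)c$. Hence $\nu=0$ and $\lambda=0$. The vectors $X'_s,Y_s,Z_s,D,c$ therefore satisfy the relations of $\fg_b$, and the structure is \eqref{III} with $\phi(s)=p\ot s$.

\subsection{Conclusion}\label{conc}

It remains to identify the Lie algebras. In $\g(M,m)$, adding to $X_s$ a linear function of $s$ with values in $M$ changes $m$ by an arbitrary element of $\sum_sA_sM$. In type (I) we can thus reduce to $m\in\{0,1\}$, after rescaling $\PP$. In type (II) only the restriction of $m$ to $S^2W$ matters. This is a quadratic form on $W$, and up to $GL(W)$ and scalars there are four of these. In type (III), $GL(W)$ and rescaling leave the two cases $b=0$ and $b\ne0$.

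We obtain the following table. As in \cite{S}, each algebra is given by the list $(de^1,\dots,de^8)$, where $ij$ stands for $e^i\wedge e^j$.

\medskip
\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
Lie algebra & type & step & dim.\ of centre\\ \hline
$(0,0,0,13,23,14,15+24,25)$ & I & 3 & 3\\
$(0,0,12,13,23,14,15+24,25)$ & I & 4 & 3\\ \hline
$(0,0,0,0,0,13+24,14+25,16+27)$ & II & 3 & 1\\
$(0,0,12,0,0,13+24,14+25,16+27)$ & II & 4 & 1\\
$(0,0,12,0,12,13+24,14+25,16+27)$ & II & 4 & 1\\
$(0,0,12,0,-12,13+24,14+25,16+27)$ & II & 4 & 1\\ \hline
$(0,0,0,13,23,34,35,17-26+45)$ & III & 4 & 1\\
$(0,0,0,13,23,12+34,35,17-26+45)$ & III & 4 & 1\\ \hline
\end{tabular}
\end{center}
\medskip

These algebras are pairwise non isomorphic. The first two are distinguished by the centre and the step. In the others, $\mg$ is the centralizer of the second term of the upper central series. It is abelian in type (II) and not in type (III). In type (II) the quadratic form is recovered, up to a scalar, as $X\mapsto(\ad X)^2[X',X'']$ on $\g/\mg$, where $X',X''$ span a complement of $\mg$. In type (III), $\mg$ has an abelian complement only if $b=0$. Indeed, if the vectors $X_s+f_s$, with $f_s\in\mg$ linear in $s$, commute, then the $Y$-component of their bracket shows that $f_s$ has no $D$-component. The $Z$-component is then $\omega(s,t)Z_b$. This completes the proof of Theorem \ref{eight}.\qed

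\medskip
Recall that $J$ is \emph{nilpotent} \cite{CFGU} if one reaches zero by dividing repeatedly by the largest $J$-invariant subspace of the centre.

\begin{cor}
Let $\{J,E\}$ be a complex product structure on an $8$-dimensional nilpotent Lie algebra. Then $J$ is nilpotent if and only if the structure is not exceptional. In particular, $J$ is nilpotent on every algebra outside the table.
\end{cor}

\begin{proof}
If there is an invariant central plane, then $J$ is nilpotent on the 6-dimensional quotient by \cite[Corollary 4.7]{A}, and hence on $\g$. In types (II) and (III) the centre is a line, so $J$ is not nilpotent. In type (I), the largest $J$-invariant subspace of the centre is the real plane whose complexification is spanned by $s^2$ and $\bar s^2$, where $s\in W\ot\CC$ is an eigenvector of $J$. A linear form on $S^2W$ with this kernel is a non degenerate quadratic form on $W$. So the quotient has 1-dimensional centre, and again $J$ is not nilpotent.
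\end{proof}

\begin{cor}\label{range}
Let $n\geq1$. There is an exceptional structure of dimension $2n$ and step at most $k$ if and only if $n\geq4$ and $k\geq3$.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{two}, from \cite[Theorem 4.1]{A} for $n=3$, and from Lemma \ref{lin}(ii) for $n\le2$, when the $\g_s$ are abelian. For $n\geq4$, let $c$ span the centre of $\g(\PP^*,0)$. Add the module $\RR^{n-4}\ot W$, with the only new brackets $[v\ot s,v'\ot t]=(v\cdot v')\,\omega(s,t)c$. The result is 3-step nilpotent, its subspaces $\g_s$ are subalgebras, and its centre is $\RR c$.
\end{proof}

\section{Example: a 6-step algebra without invariant ideals}

\begin{thm}\label{six}
There is a $6$-step nilpotent Lie algebra of dimension at most $116$ with a complex product structure whose only invariant ideals are zero and the whole algebra.
\end{thm}

\begin{proof}
It is enough to find a perfect structure of dimension 116 and step at most 6. Its quotient by a maximal proper invariant ideal is again perfect, and so it has step exactly 6 by Theorem \ref{main}.

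Regard $\BB$ as a left $\BB$-module, so that $\BB_s$ consists of the maps with image in $\RR s$. Write $p\in\BB$ as $p_0+\vec p$, with $p_0\in\RR$ and $\vec p\in\sg$. The four products
\begin{equation}\label{prod}
p_0x,\qquad x_0p,\qquad p\times x=\tfrac12(px-xp),\qquad p\diamond x=\tfrac12(px+xp)-p_0x
\end{equation}
map $\BB_s\times\BB_s$ into $\BB_s$. Note that $p\diamond x=x_0\vec p+\langle\vec p,\vec x\rangle$.

Let $\h$ be the free $\BB$-module on $b_0,b_1,b_2,a_1,a_2$. We make it a 2-step nilpotent Lie algebra, with the only non zero brackets
\[ [pb_0,qb_i]=(p\times q)a_i,\qquad i=1,2. \]
On $F=\RR^3$, with matrix units $E_{kl}$ for $0\le k,l\le2$, put $\rho_i=E_{i0}$, $\ell_1=E_{02}$, $\ell_2=-E_{01}$ and $r_i=\rho_i-\ell_i$. Then, for $i,k\in\{1,2\}$,
\begin{equation}\label{mat}
\rho_i\rho_k=\ell_i\ell_k=0,\qquad \ell_ir_k=r_k\rho_i.
\end{equation}
Moreover $r_1F+r_2F=F$ and $\ker r_1\cap\ker r_2=0$.

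Let $N=N^+\oplus N^-$ be the sum of two copies of $\BB\ot F$. Let $\h$ act on it by $pb_0\cdot N^-=0$, $pb_i\cdot N^+=0$ and
\begin{align*}
pb_0\cdot(x\ot f)^+&=((p\diamond x)\ot f)^-,\\
pb_i\cdot(x\ot f)^-&=((p\times x)\ot r_if)^+,\\
pa_i\cdot(x\ot f)^+&=(p_0x\ot\ell_if+x_0p\ot r_if)^+,\\
pa_i\cdot(x\ot f)^-&=(p_0x\ot\ell_if+(x\diamond p)\ot r_if)^-,
\end{align*}
where $i=1,2$. By \eqref{prod}, each $\h_s$ is a subalgebra and $\h_s\cdot N_s\subset N_s$. The central subspace $\cg=\spn_\RR\{b_0,b_1,b_2\}$ acts as zero.

To see that this is a representation, split $N$ into
\[ N^{(0)}=(1\ot F)^+,\quad N^{(1)}=(\sg\ot F)^-,\quad N^{(2)}=(\sg\ot F)^+,\quad N^{(3)}=(1\ot F)^-. \]
The element $a_i$ acts as $\rho_i$ on $N^{(0)}$ and $N^{(1)}$, and as $\ell_i$ on $N^{(2)}$ and $N^{(3)}$. For $p\in\sg$, the only non zero components of the other operators are
\[
\begin{array}{lll}
pb_0:& N^{(0)}\to N^{(1)},\ f\mapsto p\ot f;& N^{(2)}\to N^{(3)},\ x\ot f\mapsto\langle p,x\rangle f;\\[2pt]
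pa_i:& N^{(0)}\to N^{(2)},\ f\mapsto p\ot r_if;& N^{(1)}\to N^{(3)},\ x\ot f\mapsto\langle p,x\rangle r_if;\\[2pt]
pb_i:& \multicolumn{2}{l}{N^{(1)}\to N^{(2)},\ x\ot f\mapsto(p\times x)\ot r_if.}
\end{array}
\]
By \eqref{mat}, $a_1$ and $a_2$ commute with all the operators. For $p,q\in\sg$, the commutator of $pb_0$ and $qb_i$ acts as $(p\times q)a_i$; on $N^{(1)}$ this is the identity $\langle p,q\times x\rangle=\langle p\times q,x\rangle$. The two products of $pb_0$ and $qa_i$ both equal $\langle p,q\rangle r_i:N^{(0)}\to N^{(3)}$. All other products of two operators in the last display vanish. So $N$ is an $\h$-module.

A non zero product of these operators contains at most three factors which raise the degree and, by \eqref{mat}, at most one factor $a_1$ or $a_2$. Hence every product of five elements of $\h$ is zero on $N$.

Let $N'=\Hom(N,\cg)$, which is the sum of three copies of $N^*$ as a module over $\h$ and over $\BB$. Define
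\[ \g=\h\oplus N\oplus N', \]
where $\h$ acts on $N$ and $N'$ as above, $N$ and $N'$ are abelian, and $[\xi,v]=\xi(v)\in\cg$ for $\xi\in N'$, $v\in N$. The Jacobi identity holds because this pairing is $\h$-invariant and $\cg$ is central in $\g$. Since $N'_s$ annihilates $N_s$, every $\g_s$ is a subalgebra. The dimension is $20+24+72=116$. As $(\g/\cg)^6=0$, the step is at most 6.

It remains to show that $\BB\g^2=\g$. The commutator ideal contains $\cg$, $\sg a_1$ and $\sg a_2$, which generate $\h$ over $\BB$. It contains $N^{(1)}$, $N^{(2)}$ and $N^{(3)}$, which generate $N$. The vectors of $N$ killed by all the $pb_0,pb_1,pb_2$ form the subspace $N^{(3)}$, which contains no invariant plane. Dually, $\h\cdot N^*$ generates $N^*$ over $\BB$, so that $N'\subset\BB\g^2$.
\end{proof}

By \cite[Theorem 3.3]{AS}, the complexification of this example, viewed as a real Lie algebra, is hypercomplex, with $\HH$ acting as a real form of $\BB\ot\CC$. Its commutator ideal is a complex subspace, so the $\HH$-span of that ideal is the whole algebra. Thus the bound on the step in Corollary \ref{hyper} is optimal as well.

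\end{document}
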